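\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Massive Maass--Jacobi forms from a single term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berg, Bringmann, and Gannon that constructs massive Maass--Jacobi forms as lattice sums. All terms of such a sum are $\SL_2(\R)$-translates of one function of $\operatorname{Im}(z)$ and $\operatorname{Im}(\tau)$, and for this function the differential equations can be read off.
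\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns lattice sums that deform the Kronecker--Eisenstein series by a mass parameter $\mu>0$. Berg, Bringmann, and Gannon \cite{BBG} found the first such sum in the torus amplitudes of strings in a plane gravitational wave. They abstracted its properties into the notion of a \emph{massive Maass--Jacobi form}. This is a family of Jacobi-invariant eigenfunctions of a third order Casimir operator, on which the Laplacian in the elliptic variable acts like a differential operator in $\mu$ (see Definition \ref{def}). Their main theorem, \cite[Theorem 3.4]{BBG}, attaches such a form to each decaying solution of an equation of Bessel type.

To state it, write $\tau=\tau_1+i\tau_2\in\bbH$ and $z=z_1+iz_2=\alpha\tau+\beta\in\C$ with $\alpha,\beta\in\R$. For $(r,\ell)\neq(0,0)$ set
\[
Q_{r,\ell}:=\frac{|r\tau+\ell|^2}{\tau_2},
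\qquad\text{and note that}\qquad
\frac{\operatorname{Im}((r\tau+\ell)\overline z)}{\tau_2}=r\beta-\ell\alpha .
\]
Let $\cR$ be the space of smooth functions $h:\R^+\to\C$ such that $x^Nh(x)$ is bounded on $\R^+$ for every sufficiently large $N$. For $h\in\cR$, $a\in\R^+$, $b\in\C$, and $L\in\Z$, define
\begin{equation}\label{series}
\cE_{h,\mu,[a,b,L]}(z;\tau):=\sideset{}{^*}\sum_{r,\ell} Q_{r,\ell}^{\,b}\,h\left(\mu Q_{r,\ell}^{\,a}\right)e^{2\pi iL(r\beta-\ell\alpha)},
\end{equation}
where $\sum^*$ runs over $\Z^2\setminus\{(0,0)\}$.

\begin{theorem}\label{main}
Let $a\in\R^+$, $b\in\C$, and $L\in\Z$. Suppose that $h\in\cR$ solves
\begin{equation}\label{ODE}
x^2h''(x)+\gamma x\,h'(x)+\left(\kappa-\nu x^{\frac1a}\right)h(x)=0
\end{equation}
with $\gamma,\kappa,\nu\in\C$, $\nu\neq0$. Then $\cE_\mu:=\cE_{h,\mu,[a,b,L]}$ is a massive Maass--Jacobi form of weight and index zero for $\SL_2(\Z)\ltimes\Z^2$. With the operators \eqref{Laplace} and \eqref{Casimir}, it satisfies
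\begin{equation}\label{PDE}
C_{0,0}(\cE_\mu)=0,\qquad
\Delta_{z,0,0}(\cE_\mu)=-\frac{2\pi^2L^2}{\nu\mu^{\frac1a}}\left(\mu^2\partial_\mu^2+\gamma\mu\partial_\mu+\kappa\right)\cE_\mu .
\end{equation}
\end{theorem}

Theorem 3.4 of \cite{BBG} is the case in which $b>0$, the constants $\gamma,\kappa,\nu$ are real, and $h$ lies in the subspace $\mathcal S\subset\cR$ of functions that decay exponentially at infinity. It is proved there by applying the differential operators to the general term of \eqref{series} and exhibiting a cancellation. We replace that calculation by two observations.

\smallskip
\noindent$\bullet$ The group $\SL_2(\R)$ is transitive on nonzero vectors, so every term of \eqref{series} is a translate of the term $(r,\ell)=(0,1)$. This gives modularity, and it reduces \eqref{PDE} to that one term.

\smallskip
\noindent$\bullet$ That term does not depend on $z_1$ or $\tau_1$, and $C_{0,0}$ visibly annihilates every such function.

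\smallskip
Section \ref{sec:prelim} contains the definitions and two elementary lemmas. In Section \ref{sec:proof} we prove Theorem \ref{main} and give examples; no result of \cite{BBG} is used. Working with the seed of a Poincar\'e series is a classical idea, and Section \ref{sec:compare} describes its closest earlier uses, in \cite{ALMR,BP1,BP2}.

\section{Massive Jacobi forms revisited}\label{sec:prelim}

\subsection{The definitions}
We only need weight and index zero. A matrix $M=\left(\begin{smallmatrix}p&q\\ r&\ell\end{smallmatrix}\right)\in\SL_2(\R)$ acts on $\C\times\bbH$ by
\[
M(z;\tau):=(z';\tau'):=\left(\frac{z}{r\tau+\ell};\frac{p\tau+q}{r\tau+\ell}\right).
\]
Multiplying $z'=\alpha'\tau'+\beta'$ by $r\tau+\ell$ shows that $(\alpha,\beta)=(\alpha',\beta')M$. Hence
\begin{equation}\label{primes}
\alpha'=\ell\alpha-r\beta,\qquad\text{and as usual}\qquad \tau_2'=Q_{r,\ell}^{-1}.
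\end{equation}
The Laplacian and the Casimir operator are
\begin{align}
\Delta_{z,0,0}&:=2\tau_2\partial_z\partial_{\overline z},\label{Laplace}\\
C_{0,0}&:=-4\tau_2z_2\left(\partial_z\partial_{\overline z}^2+\partial_z^2\partial_{\overline z}\right)
-4\tau_2^2\left(\partial_{\overline\tau}\partial_z^2+\partial_\tau\partial_{\overline z}^2\right).\label{Casimir}
\end{align}

\begin{definition}[{\cite[Definition 2]{BBG}}]\label{def}
A smooth function $\phi_\mu(z;\tau)$ on $\C\times\bbH\times\R^+$ is a \emph{massive Maass--Jacobi form} of weight and index zero for $\SL_2(\Z)\ltimes\Z^2$ if the following hold.
\begin{itemize}
\item[(i)] It is invariant under $\SL_2(\Z)$ and under translation of $z$ by $\Z\tau+\Z$.
\item[(ii)] For some $\lambda\in\C$ and $G_0,G_1,G_2\in C^\infty(\R^+)$, we have $C_{0,0}(\phi_\mu)=\lambda\phi_\mu$ and
\[
\Delta_{z,0,0}(\phi_\mu)=-\left(G_2(\mu)\partial_\mu^2+G_1(\mu)\partial_\mu+G_0(\mu)\right)\phi_\mu .
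\]
\item[(iii)] For fixed $z$ and $\mu$, it grows at most polynomially as $\tau_2\to\infty$.
\end{itemize}
\end{definition}

Both operators are well known to be invariant (see \cite{BS,Pi,Ya}). We include the argument to keep this note self-contained.

\begin{lemma}\label{invariance}
The operators $\Delta_{z,0,0}$ and $C_{0,0}$ commute with $f\mapsto f\circ M$ for all $M\in\SL_2(\R)$.
\end{lemma}

\begin{proof}
Let $D:=\partial_\tau+\alpha\partial_z$ be the $\tau$-derivative at fixed $(\alpha,\beta)$. Since $z_2=\alpha\tau_2$,
\[
C_{0,0}=-4\tau_2^2\left(D\partial_{\overline z}^2+\overline D\partial_z^2\right).
\]
Put $j:=r\tau+\ell$. Fixing $(\alpha,\beta)$ is the same as fixing $(\alpha',\beta')$, and $\frac{d\tau'}{d\tau}=j^{-2}$. So in the primed coordinates
\[
D'=j^2D,\qquad \partial_{z'}=j\partial_z,\qquad \tau_2'=|j|^{-2}\tau_2 .
\]
As $j$ is independent of $z$ and $D(\overline j)=0$, the powers of $j$ and $\overline j$ cancel in $\tau_2\partial_z\partial_{\overline z}$, in $\tau_2^2D\partial_{\overline z}^2$, and in the conjugate of the latter.
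\end{proof}

\subsection{Convergence}
The next lemma permits termwise differentiation, which any termwise proof of Theorem \ref{main} requires. Note that $\cR$ is stable under multiplication by $x^c$ for $c\in\C$.

\begin{lemma}\label{convergence}
\leavevmode
\begin{itemize}
\item[(a)] If $h\in\cR$ solves \eqref{ODE}, then all derivatives of $h$ lie in $\cR$.
\item[(b)] If $h$ and all its derivatives lie in $\cR$, then \eqref{series} and all its termwise derivatives converge absolutely and locally uniformly on $\C\times\bbH\times\R^+$. For fixed $\mu$ and some $N$, the sum is $O(\tau_2^N)$ for $\tau_2\ge1$, uniformly in $z$ and $\tau_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $u:=x^{\frac\gamma2}h\in\cR$, equation \eqref{ODE} reads $x^2u''=(\nu x^{\frac1a}+\kappa_0)u$ with a constant $\kappa_0$. Thus $u''\in\cR$, and Taylor's formula
\[
xu'(x)=u(2x)-u(x)-\int_x^{2x}(2x-t)u''(t)\,dt
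\]
gives $u'\in\cR$. Differentiating the equation repeatedly places all derivatives of $u$, and hence of $h$, in $\cR$.

(b) On a compact set we have $Q_{r,\ell}\asymp r^2+\ell^2$. A given derivative of the $(r,\ell)$-term is there a finite sum of values $h^{(k)}(\mu Q_{r,\ell}^a)$ times factors of polynomial growth in $(r,\ell)$. It is therefore $O((r^2+\ell^2)^{-2})$, which gives the convergence.

For fixed $\mu$ and large $N\geq2$, the sum is $O(\sum^*Q_{r,\ell}^{-N})$ because $h\in\cR$. This majorant has period one in $\tau_1$. It is $O(\tau_2^N)$, since $|r\tau+\ell|^2\ge\frac12(r^2+\ell^2)$ for $|\tau_1|\le\frac12$ and $\tau_2\ge1$.
\end{proof}

\section{The seed function and the proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}
The \emph{seed function} is the $(0,1)$-term of \eqref{series},
\[
\varphi(z;\tau):=\tau_2^{-b}\,h\left(\mu\tau_2^{-a}\right)e^{-2\pi iL\alpha},\qquad \alpha=\frac{z_2}{\tau_2}.
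\]

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{convergence} gives smoothness and condition (iii).

Every $(r,\ell)\ne(0,0)$ is the bottom row of some $M\in\SL_2(\R)$, and by \eqref{primes} the $(r,\ell)$-term of \eqref{series} equals $\varphi\circ M$ for any such $M$. Composing with $A\in\SL_2(\Z)$ replaces $M$ by $MA$, hence $(r,\ell)$ by $(r,\ell)A$, and so permutes the terms. Each term has period one in $\alpha$ and $\beta$ because $L\in\Z$. This proves (i).

By Lemmas \ref{invariance} and \ref{convergence}, it remains to check \eqref{PDE} for $\varphi$ in place of $\cE_\mu$. Now $\varphi$ is independent of $z_1$ and $\tau_1$, so that
\[
\partial_{\overline z}=-\partial_z,\qquad \partial_{\overline\tau}=-\partial_\tau
\]
on $\varphi$ and its derivatives. Thus each of the two brackets in \eqref{Casimir} annihilates $\varphi$, and $C_{0,0}(\varphi)=0$. Finally,
\[
\Delta_{z,0,0}(\varphi)=\frac{\tau_2}{2}\partial_{z_2}^2\varphi=-2\pi^2L^2\frac{\varphi}{\tau_2},
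\qquad
\left(\mu^2\partial_\mu^2+\gamma\mu\partial_\mu+\kappa\right)\varphi=\nu\mu^{\frac1a}\frac{\varphi}{\tau_2},
\]
where the second identity is \eqref{ODE} at $x=\mu\tau_2^{-a}$. Comparing the two gives \eqref{PDE}, and hence (ii).
\end{proof}

\subsection{Examples}
Since Theorem \ref{main} allows all $b\in\C$ and $h\in\cR$, it applies without reparametrizing $\mu$ to the \emph{massive Kronecker--Eisenstein series} of \cite[Corollary 3.5]{BBG},
\[
\cE_{s,\mu}(z;\tau):=2\sideset{}{^*}\sum_{r,\ell}\left(\frac{\mu}{Q_{r,\ell}}\right)^{\frac s2}K_s\left(2\pi\sqrt{\mu Q_{r,\ell}}\right)e^{2\pi i(r\beta-\ell\alpha)} .
\]
The case $s=1$ is the one that comes from string theory.

\begin{corollary}\label{KE}
For every $s\in\C$, the series $\cE_{s,\mu}$ is a massive Maass--Jacobi form of weight and index zero, with
\[
C_{0,0}(\cE_{s,\mu})=0,\qquad \Delta_{z,0,0}(\cE_{s,\mu})=-2\left(\mu\partial_\mu^2+(1-s)\partial_\mu\right)\cE_{s,\mu}.
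\]
If $\operatorname{Re}(s)>1$, then its limit as $\mu\to0^+$ is the Kronecker--Eisenstein series $\pi^{-s}\Gamma(s)\sum^*Q_{r,\ell}^{-s}e^{2\pi i(r\beta-\ell\alpha)}$.
\end{corollary}

\begin{proof}
We have $\cE_{s,\mu}=\cE_{h,\mu,[1,-s,1]}$, where (see \cite[10.32.10]{Ni} and use $K_{-s}=K_s$)
\[
h(x):=2x^{\frac s2}K_s\left(2\pi\sqrt x\right)=\int_0^\infty e^{-\pi t-\frac{\pi x}{t}}\,t^{s-1}dt .
\]
The bound $e^{-\frac{\pi x}{t}}\ll_N t^Nx^{-N}$ shows that $h\in\cR$. Moreover,
\[
xh''+(1-s)h'-\pi^2h=\pi\int_0^\infty\partial_t\left(e^{-\pi t-\frac{\pi x}{t}}\,t^{s-1}\right)dt=0,
\]
which is \eqref{ODE} with $(a,\gamma,\kappa,\nu)=(1,1-s,0,\pi^2)$. For $\operatorname{Re}(s)>1$, the function $h$ is bounded and tends to $\pi^{-s}\Gamma(s)$ as $x\to0^+$. The limit then follows by dominated convergence.
\end{proof}

The same reduction treats the companion result \cite[Theorem 3.6]{BBG}, whose parameters we adopt. A \emph{massive Maass form} of weight zero for $\SL_2(\Z)$ is a smooth invariant family $f_\mu(\tau)$ of polynomial growth on which $\Delta_{\tau,0}:=-\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$ acts like a differential operator in $\mu$ of order at most two.

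\begin{proposition}\label{Maass}
Let $a,c,d\in\R$ with $a\neq0$, let $b\in\R^+$, and suppose that $h$ and all its derivatives lie in $\cR$. Then
\[
f_\mu(\tau):=\mu^d\sideset{}{^*}\sum_{r,\ell}Q_{r,\ell}^{\,c}\,h\left(\mu^aQ_{r,\ell}^{\,b}\right)
\]
is a massive Maass form of weight zero. With $P:=c+\frac ba(\mu\partial_\mu-d)$, we have $\Delta_{\tau,0}(f_\mu)=-P(P+1)f_\mu$.
\end{proposition}

\begin{proof}
As $f_\mu=\mu^d\cE_{h,\mu^a,[b,c,0]}$, Lemma \ref{convergence} (b) gives smoothness and growth, and invariance follows as above. The seed $\psi:=\mu^d\tau_2^{-c}h(\mu^a\tau_2^{-b})$ obeys $\tau_2\partial_{\tau_2}\psi=-P\psi$, so
\[
\Delta_{\tau,0}(\psi)=-\tau_2\partial_{\tau_2}\left(\tau_2\partial_{\tau_2}-1\right)\psi=-P(P+1)\psi .
\]
This passes to every term because $\Delta_{\tau,0}$ is $\SL_2(\R)$-invariant.
\end{proof}

\begin{remark}
In \cite{BBG}, smoothness of these series and Theorem 3.6 are stated for all $h\in\mathcal S$. Some control of the derivatives of $h$ is in fact necessary. Take $a=b=1$, $c=d=0$, and $h(x)=e^{-x}\chi(x)$, where $\chi:\R^+\to[0,1]$ is smooth, vanishes at the integers, and equals one at $n^2+e^{-2n^2}$ for all $n\geq1$. Then $f_1(i)=0$, while the $(0,n)$-term gives $f_{\mu}(i)\ge e^{-n^2-1}$ at $\mu=1+n^{-2}e^{-2n^2}$. So $f_\mu(i)$ is not differentiable at $\mu=1$. By Lemma \ref{convergence} (a), this difficulty does not affect \cite[Theorem 3.4]{BBG}.
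\end{remark}

\section{Comparison to earlier literature}\label{sec:compare}

\subsection{Direct verification}
The proof in \cite{BBG} applies the two summands of \eqref{Casimir} separately to the general term of \eqref{series}. This means taking third derivatives of a product in which both factors depend on $\tau$. The two results are in general nonzero, and they cancel because of the further identity
\[
\left((r\tau+\ell)^2\partial_\tau+(r\overline\tau+\ell)^2\partial_{\overline\tau}\right)F(Q_{r,\ell})=0
\]
for smooth $F$. On the seed, the two summands vanish separately, so no third derivative has to be evaluated. The displayed identity is not needed either; it is the translate by $M$ of $\partial_{\tau_1}F(\tau_2^{-1})=0$.

Downing, Murthy, and Watts \cite[Section 3]{DMW} extended the differential equations to lattice sums of nonzero weight. Recently, Berg and Persson \cite[Section 3.3]{BP2} met the series \eqref{series} in the Fourier expansion of an $\SL_3$ Eisenstein series, with $a=1$, $b=0$, $L\neq0$, and $h(x)$ proportional to $x^{\frac{s-1}{2}}K_{s-1}(2\pi|L|\sqrt x)$. They point out that the hypotheses of \cite[Theorem 3.4]{BBG} exclude this case, and they verify the equations directly on the lattice sums. Theorem \ref{main} covers it, since this $h$ is a rescaling of the one in the proof of Corollary \ref{KE}, with $s-1$ in place of $s$.

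\subsection{Poincar\'e series}
Berg and Persson \cite[Section 2.3]{BP1} wrote the massive Eisenstein series at $z=0$, summed over coprime pairs, as a Poincar\'e series for $\SL_2(\Z)$. In \cite[Section 2.2]{BP2} they derive its $\Delta_{\tau,0}$-equation from the seed. The proof of Proposition \ref{Maass} is their argument, for general $h$.

Athreya, Lagac\'e, M\"oller, and Raum \cite[Theorems 1.1 and 1.4]{ALMR} studied Eisenstein series for $\SL_2(\Z)\ltimes\Z^2$ with a general profile in $\tau_2$. They showed that these generate the kernel of the cubic Casimir operator in the part of $L^2$ orthogonal to the functions pulled back from $\SL_2(\Z)\backslash\SL_2(\R)$. This is the representation-theoretic counterpart of the first equation in \eqref{PDE}, and it is the closest antecedent of our treatment of that equation.

What we add is the observation that the transformation law and both equations in Theorem \ref{main} come from one seed. Translating by $\SL_2(\R)$ rather than $\SL_2(\Z)$ also makes it unnecessary to split the sum according to $\gcd(r,\ell)$.

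\section{Outlook}
The proof of Theorem \ref{main} is unchanged if \eqref{series} is restricted to any $\SL_2(\Z)$-stable subset of $\Z^2\setminus\{(0,0)\}$, for instance to the coprime pairs used in \cite{BP1,BP2}. It does rely on the index being zero. Massive forms of nonzero index are listed as an open problem in \cite{BP2}, and one may ask whether a suitable seed exists there as well.

\end{document}
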